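\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newcommand{\CC}{\hat{\mathbb{C}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\hat{\mathcal{T}}}
\newcommand{\cR}{\mathcal{R}}

\title{Discrete uniformization of branched covers via the radii of hyper-ideal circle patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the discrete uniformization theorems of Bobenko, Dimitrov and Sechelmann, for finite branched covers of the Riemann sphere in every genus and for closed polyhedral surfaces of non-positive curvature. The unknowns are the radii of the circles. Existence follows from Perron's method, and uniqueness from the monotonicity of angle sums. The realization theorems of Schlenker, of Rivin and of Bao and Bonahon, on which the original proof rests, are not used.
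\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the discrete uniformization theorem of Bobenko, Dimitrov and Sechelmann \cite{BDS}. The theorem concerns \emph{hyper-ideal circle patterns}. Such a pattern has a circle for each face and each vertex of a cell complex. Circles of adjacent faces meet at prescribed angles, and the circle of a face is orthogonal to those of its vertices. A Delaunay pattern on the Riemann sphere, whose vertex circles are points, lifts to any finite cover branched over its vertices. The theorem says that the lift can be redrawn, with the same angles and in exactly one way, on a smooth surface of constant curvature.

The proof in \cite{BDS}, the only one known to us, checks by a case analysis that the lifted angles satisfy the hypotheses of a general realization theorem. In positive genus this is Schlenker's theorem \cite{Sch}, reproved by Dimitrov \cite{Dim}. Both of its proofs combine a deformation argument with the concavity of the volume of hyper-ideal tetrahedra, which also underlies Springborn's variational principle \cite{Spr}. The case analysis and the case of genus zero use the theorems of Rivin \cite{Riv96} and of Bao and Bonahon \cite{BB} on hyperbolic polyhedra. The related realization theorems in \cite{Rou,Sch0} are also proved in three dimensions.

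An older and simpler method is due to Thurston \cite{Thu}: choose radii, glue the triangles spanned by the centers, and adjust the radii until all angle sums are $2\pi$. Beardon and Stephenson \cite{BS} and Bowers \cite{Bow} make the adjustment by Perron's method. All this needs the angles of a triangle to be monotone in the radii, which can fail when circles meet at obtuse angles. Zhou \cite{Zhou} uses degree theory to obtain existence for obtuse angles in genus at least two. His circles all have positive radius, and for the triangles used here his uniqueness theorem requires non-obtuse angles.

We show that Thurston's method works for hyper-ideal patterns with arbitrary angles, once it is restricted to the radii for which the corners of the faces are convex. There are three reasons. On this set the angle \emph{sums} are monotone, although single angles are not. The set is defined by linear inequalities in the curvatures of the circles, which gives uniqueness. Finally, a face whose angle sum is at most $2\pi$ cannot have a straight corner, so Perron's method never leaves the set. The first fact is an instance of the variation formulas of Glickenstein and Thomas \cite{Gli,GT}, and the second has counterparts for inversive distance packings \cite{BL,Zhu}. We derive both directly.

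It remains to keep the radii away from zero. For a branched cover this comes down to one observation: a walk without backtracking in the dual graph projects to a walk without backtracking. It replaces the case analysis of \cite{BDS}.

The complete proof for covers of positive genus consists of Sections \ref{S:real}, \ref{S:ineq} and \ref{S:cover}. Sections \ref{S:neg} and \ref{S:sphere} treat polyhedral surfaces and genus zero. We assume only plane Euclidean and hyperbolic geometry and the elementary topology of surfaces. The numerical algorithm of \cite{BDS} is not discussed.

\section{Definitions and notation}\label{S:def}

Let $S$ be a closed connected oriented surface with a finite cell complex $\cC=(V,E,F)$. As in \cite{BDS}, all complexes, including lifted ones, are assumed \emph{strongly regular}: closed cells are embedded, and two of them meet in a closed cell or not at all. In particular, every face and every vertex has at least three edges. Two faces with two common vertices share the edge joining them.

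\begin{Def}
A \emph{decorated polygon} is a convex Euclidean or hyperbolic polygon together with pairwise disjoint closed discs centered at its vertices, and a \emph{face circle} orthogonal to their boundaries. These boundaries, the \emph{vertex circles}, may be points.

A \emph{hyper-ideal circle pattern} consists of decorated polygons glued isometrically according to $\cC$, with matching vertex circles, and satisfying the \emph{local Delaunay property}. This means that for adjacent faces $f,g$, each vertex disc of $g$ centered off the common edge misses the face disc of $f$ or meets it at an angle less than $\pi/2$. If all vertex circles are points, it is a \emph{Delaunay pattern}.
\end{Def}

Angles between circles are measured in the intersection of their discs. The circle of a face or vertex $i$ is $c_i$, with center $O_i$ and radius $r_i$. Given $\theta:E\to(0,\pi)$, we write $\theta_{fg}$ for its value on the common edge of $f$ and $g$. A pattern \emph{realizes the data} $(\cC,\theta,2\pi)$ if adjacent face circles meet at the angles $\theta_{fg}$ and the cone angle at every vertex is $2\pi$. Isometries between patterns are required to preserve every labelled cell, so they are isotopic to the identity.

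A pattern on $\CC$ in which the circle of a vertex $o$ is a point is described, as in \cite{BDS}, by sending that point to $\infty$. The faces not containing $o$ then form a Euclidean pattern on a convex polygon. The discs of the faces at $o$ are the outer half-planes along the sides of this polygon.

Formulas are written for the hyperbolic plane. In the Euclidean plane, replace $\sinh x$ and $\tanh x$ by $x$ and $\cosh x$ by $1$, except that Pythagoras' theorem $\cosh c=\cosh a\cosh b$ becomes $c^2=a^2+b^2$.

\section{Discrete uniformization of non-positively curved polyhedral surfaces}

The input is a Euclidean or hyperbolic cone metric on $S$ and a finite set $V=V_0\sqcup V_1$. Here $V_1$ is the set of singular points, and all their cone angles exceed $2\pi$. We leave aside the smooth flat torus, which needs no uniformization. Let $\cC$ and $\theta$ be the complex and the angles of the Delaunay pattern with vertex set $V$.

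\begin{thm}[\cite{BDS}]\label{T:neg}
The data $(\cC,\theta,2\pi)$ are realized by a hyperbolic hyper-ideal circle pattern, which is unique up to isometry.
\end{thm}

\section{Discrete uniformization of branched covers}

The input is a branched cover $p:S\to\CC$ of finite degree $N$ and a finite set $V_{\CC}\subset\CC$ containing its branch points. Let $\cC_{\CC}$ be the complex of the Delaunay pattern with vertex set $V_{\CC}$. Let $\cC=p^{-1}(\cC_{\CC})$, and let $\theta$ be the lift of the intersection angles. The map $p$ is injective on each closed face. Write $N_v$ for its local degree at $v\in V$, and put $V_0=\{v:N_v=1\}$ and $V_1=V\setminus V_0$.

\begin{thm}[\cite{BDS}]\label{T:cover}
If $S$ has genus at least two, the data $(\cC,\theta,2\pi)$ are realized by a hyperbolic hyper-ideal circle pattern, unique up to isometry. If $S$ is a torus, they are realized by a Euclidean one, unique up to isometry and scaling.
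\end{thm}

\begin{thm}[\cite{BDS}]\label{T:sphere}
If $S$ is a sphere, the data $(\cC,\theta,2\pi)$ are realized by a hyper-ideal circle pattern on $\CC$, unique up to a label-preserving M\"obius transformation.
\end{thm}

\section{Existence and uniqueness of smooth hyper-ideal patterns}\label{S:real}

Let $\cT$ be the triangulation of $S$ whose \emph{nodes} are the elements of $\hat V=V\cup F$, with a triangle $vfg$ whenever the faces $f,g$ share an edge ending at $v$. The letters $u,v$ denote vertices, $f,g$ faces, and $i,j,l$ arbitrary nodes. The edges $fg$ form the \emph{dual graph}, and those surrounding $v$ form the \emph{link} of $v$. Put $\theta_{vf}=\pi/2$, and give every edge $ij$ of $\cT$ the \emph{weight} $\pi-\theta_{ij}$.

For $A\subseteq\hat V$, let $\chi(A)$ be the Euler characteristic of the subcomplex spanned by $A$. Let $n(A)$ be the number of triangles with at least two nodes in $A$, and put
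\[
L(A)=\sum_{\substack{\text{triangles } ijl\\ i\in A,\ j,l\notin A}}(\pi-\theta_{jl}).
\]
If $n_s$ triangles have exactly $s$ nodes in $A$, then $A$ spans $(n_2+3n_3)/2$ edges. Hence
\begin{equation}\label{E:euler}
2\chi(A)=2|A|-n(A).
\end{equation}
Given a partition $V=V_0\sqcup V_1$, call a nonempty set $A\subsetneq\hat V$ \emph{admissible} if it spans a connected subcomplex and is not a single vertex of $V_0$.

The next statement is a form of the existence and uniqueness part of Schlenker's theorem \cite{Sch,Dim} for smooth metrics. We prove it in the rest of this section.

\begin{thm}\label{T:real}
Let $S$ have positive genus, and suppose that
\begin{enumerate}
\item[1)] $L(\{v\})=2\pi$ for all $v\in V_0$;
\item[2)] $L(A)>2\pi\chi(A)$ for all admissible $A$.
\end{enumerate}
Then $(\cC,\theta,2\pi)$ is realized by a hyper-ideal circle pattern, Euclidean in genus one and hyperbolic otherwise. It is unique up to isometry and, in genus one, scaling.
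\end{thm}

\subsection{Patterns in terms of radii}

A \emph{radius function} is a map $r:\hat V\to[0,\infty)$ that is positive on $F$. Put $k_i=\coth r_i$. For an edge $ij$, the centers of two circles of radii $r_i,r_j$ meeting at the angle $\theta_{ij}$ form a triangle with one of the intersection points. Its sides $r_i,r_j$ enclose the angle $\pi-\theta_{ij}$. Its third side $\ell_{ij}$ and its angle $\alpha_{ij}$ at $O_i$ satisfy
\begin{equation}\label{E:alpha}
\cot\alpha_{ij}=\sinh r_i\,\frac{k_j+k_i\cos\theta_{ij}}{\sin\theta_{ij}},
\qquad
\frac{\partial\ell_{ij}}{\partial r_i}=\cos\alpha_{ij}.
\end{equation}
In particular $\partial\alpha_{ij}/\partial r_j>0$. If $r_v=0$, then $\ell_{fv}=r_f$ and $\alpha_{fv}=0$.

Now let $vfg$ be a triangle of $\cT$. Draw $c_f$ and $c_g$, and let their common chord have midpoint $m$ and length $2h$. Place $O_v$ on the line of the chord so that
\begin{equation}\label{E:pyth}
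\cosh|O_vm|=\cosh h\cosh r_v .
\end{equation}
By Pythagoras' theorem, this says exactly that $c_v$ is orthogonal to $c_f$ and $c_g$. So $\ell_{vf},\ell_{vg},\ell_{fg}$ are always the sides of a nondegenerate triangle. Denote its angles by $\varphi_v,\varphi_f,\varphi_g$, and let $\Theta_i$ be the sum of all angles at the node $i$. If $r_v=0$, then $\varphi_v=\pi-\theta_{fg}$ and $\Theta_v=L(\{v\})$.

The signed distance $d$ from $O_f$ to $m$ satisfies $\tanh d=\tanh r_f\cos\alpha_{fg}=\tanh\ell_{fv}\cos\varphi_f$. Since $\tanh r_f=\tanh\ell_{fv}\cos\alpha_{fv}$, we obtain
\begin{equation}\label{E:cos}
\cos\varphi_f=\cos\alpha_{fg}\cos\alpha_{fv}.
\end{equation}

A \emph{corner} of $f$ is an edge $vf$ of $\cT$. It lies in two triangles $vfg$ and $vfg'$. Write $\varphi,\varphi'$ for their angles at $f$, and put $\alpha=\alpha_{fg}$, $\alpha'=\alpha_{fg'}$ and $\sigma=\alpha_{fv}\in[0,\pi/2)$. The function $\psi(t)=\arccos(\cos t\cos\sigma)$ on $(0,\pi)$ has derivative in $(0,1]$, and $\psi(\pi-t)=\pi-\psi(t)$. The mean value theorem gives
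\begin{equation}\label{E:corner}
\pi-\varphi-\varphi'=\lambda\,(\pi-\alpha-\alpha')\qquad\text{for some }\lambda\in(0,1].
\end{equation}

\begin{Def}
A radius function is \emph{convex} if $\alpha+\alpha'<\pi$, or equivalently $\varphi+\varphi'<\pi$, at every corner.
\end{Def}

The condition reads $\cot\alpha+\cot\alpha'>0$. By \eqref{E:alpha}, \emph{it is linear in $k_f,k_g,k_{g'}$ and does not involve the vertex radii}.

\begin{lem}\label{L:dict}
Up to isometry, the patterns with complex $\cC$ and angles $\theta$ correspond bijectively, through their radii, to the convex radius functions with $\Theta_f=2\pi$ for all $f\in F$. The cone angle of the pattern at $v$ is $\Theta_v$.
\end{lem}

\begin{proof}
We use two remarks.

(a) Consider any chord of $c_f$, and a circle $c_v$ orthogonal to $c_f$ and centered on the line of the chord. By \eqref{E:pyth}, $r_v<|O_vm|\le r_v+h$ and $|O_vm|\ge h$. So its disc misses $m$ and contains the nearer end of the chord. Two such discs are therefore disjoint exactly when the chord lies between their centers.

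(b) The power of a point $x$ with respect to $c_f$ is $\cosh|xO_f|/\cosh r_f$, or $|xO_f|^2-r_f^2$ in the Euclidean plane. The powers with respect to $c_f$ and $c_g$ agree exactly on the line of the common chord. The Delaunay property says that the first power is the larger at the vertices of $g$ off this line. Equivalently, the line $O_fO_g$, directed from $O_f$ to $O_g$, crosses the edge from $f$ into $g$.

Given a pattern, draw the polygon $f$ in the Klein model centered at $O_f$, or in the Euclidean plane. Angles at $O_f$, and right angles with lines through $O_f$, appear undistorted. By (b), the outer normals of the sides point from $O_f$ to the centers $O_g$. By (a), consecutive normals differ by $\varphi+\varphi'$. These are thus the exterior angles of a convex Euclidean polygon, so they are less than $\pi$ and add up to $2\pi$.

Conversely, given $r$, lay out the triangles at $f$ around $O_f$ in the same model. The points $O_v$ form a closed polygon that turns by $\varphi+\varphi'\in(0,\pi)$ at each vertex and by $2\pi$ in total. Hence it is convex. Each side contains a chord of $c_f$, so by convexity each diagonal does too. By (a) the vertex discs are disjoint. Adjacent polygons fit along their common side, and (b) gives the Delaunay property. The two constructions are mutually inverse.

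Finally, consider the signed angles at $O_v$ between $O_vO_f$ and the two sides of $f$, for all $f$ at $v$. Paired by faces, they give the angles of the polygons. Paired by edges, they give the angles $\varphi_v$. So the cone angle is $\Theta_v$.
\end{proof}

\paragraph{Remark.} In \cite{Dim}, hyperbolic face circles may also be horocycles or hypercycles. This adds no patterns on a closed surface. Indeed, all circles orthogonal to the two vertex circles of an edge cut the same chord from it, say of length $2h$. If the outer arc of $c_f$ makes the angle $a_f$ with the chord, then $c_f$ has curvature $\sin a_f\coth h$, and $a_f+a_g=\theta_{fg}<\pi$. For a face $f$ of least curvature, this forces $a_f<\pi/2$ at every edge. So $c_f$ returns to its polygon whenever it leaves it, and is a true circle. Hence all curvatures exceed $1$.

\subsection{Monotonicity}

\begin{lem}\label{L:mono}
Let $r$ be convex and $r_j>0$. For $i\ne j$, the derivative $\partial\Theta_i/\partial r_j$ is positive if $i$ is adjacent to $j$ and $r_i>0$, and is zero otherwise. Moreover,
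\begin{equation}\label{E:diag}
\frac{\partial\Theta_j}{\partial r_j}=-\sum_{i\sim j}\cosh\ell_{ij}\,\frac{\partial\Theta_i}{\partial r_j}.
\end{equation}
\end{lem}

\begin{proof}
Varying $r_j$ keeps the side $\ell_{il}$ of a triangle $ijl$ fixed. Differentiating the two laws of cosines then gives
\[
\sinh\ell_{ij}\sin\varphi_j\,d\varphi_i=d\ell_{jl}-\cos\varphi_j\,d\ell_{ij},
\qquad
d\varphi_j=-\cosh\ell_{ij}\,d\varphi_i-\cosh\ell_{jl}\,d\varphi_l .
\]
The second identity, summed over the triangles at $j$, is \eqref{E:diag}.

In a triangle $vfg$, equation \eqref{E:cos} shows that $\partial\varphi_f/\partial r_g>0$. If $r_v=0$, then $\Theta_v$ is constant. If $r_v>0$, then \eqref{E:cos} and the first identity give, in the notation for the corner $vf$,
\begin{equation}\label{E:der}
\frac{\partial\varphi_f}{\partial r_v}=\cot\varphi\,\tan\sigma\,\frac{\partial\sigma}{\partial r_v},
\qquad
\frac{\partial\varphi_v}{\partial r_f}
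=\frac{\cos\alpha-\cos\varphi\cos\sigma}{\sinh\ell_{vf}\sin\varphi}
=\cot\varphi\,\frac{\sin\sigma\tan\sigma}{\sinh\ell_{vf}}.
\end{equation}
The factors following $\cot\varphi$ are positive and are the same for both triangles at the corner. So $\partial\Theta_f/\partial r_v$ and $\partial\Theta_v/\partial r_f$ are positive multiples of $\cot\varphi+\cot\varphi'$, which is positive by convexity.
\end{proof}

By Lemma \ref{L:dict}, Theorem \ref{T:real} asks for a convex $r$ with all $\Theta_i=2\pi$. Call such an $r$ a \emph{solution}. By Lemma \ref{L:mono}, $\Theta_v$ decreases strictly from $L(\{v\})$ as $r_v$ grows from $0$. Conditions 1 and 2 therefore show that a solution vanishes on $V_0$ and is positive on $I=V_1\cup F$. The set $I$ is connected in $\cT$.

\subsection{Uniqueness}\label{S:uniq}

Let $r\ne r'$ be solutions. In the Euclidean case we may assume, after scaling, that they agree at one face. Exchanging them if necessary, suppose that $A=\{i:r'_i>r_i\}$ is nonempty. Move from $r$ to $r'$ linearly in the variables $k_i$, $i\in I$. All radius functions on this path are convex, and
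\[
\frac{d}{dt}\sum_{i\in A}\Theta_i=\sum_{j\in I}\dot r_j\sum_{i\in A}\frac{\partial\Theta_i}{\partial r_j}.
\]
For $j\notin A$ we have $\dot r_j\le0$, and the inner sum is non-negative. For $j\in A$ we have $\dot r_j>0$, and the inner sum is non-positive by \eqref{E:diag}. It is negative in the hyperbolic case. In the Euclidean case it is negative when $j$ has a neighbor in $I\setminus A$, and some $j\in A$ does. So $\sum_{i\in A}\Theta_i$ decreases strictly, although it equals $2\pi|A|$ at both ends. This is a contradiction.

\subsection{Existence}\label{S:exist}

Let $\rho$ equal $0$ on $V_0$ and a constant $M>0$ on $I$. Then $\cot\alpha_{ij}=\cosh M\cot(\theta_{ij}/2)>0$ for adjacent $i,j\in I$, so $\rho$ is convex. In the hyperbolic case these $\alpha_{ij}$ tend to $0$ as $M\to\infty$. Then $\varphi_f\to0$ by \eqref{E:cos}. For $v\in V_1$ we have $\varphi_v\le\alpha_{vf}+\alpha_{vg}\to0$, because the overlapping discs of $f$ and $g$ are seen from $O_v$ with angular radii $\alpha_{vf}$ and $\alpha_{vg}$. In the hyperbolic case we can therefore fix $M$ so that $\Theta_i(\rho)\le2\pi$ for all $i$.

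Let $\cR$ be the set of convex $r\le\rho$ that are positive on $I$ and satisfy:
\begin{itemize}
\item in the hyperbolic case, $\Theta_i\le2\pi$ for all $i\in I$;
\item in the Euclidean case, $\Theta_i\le2\pi$ whenever $r_i<\rho_i$, and $r_i=\rho_i$ for at least one $i\in I$.
\end{itemize}
Then $\rho\in\cR$, and $\Theta_v=2\pi$ for $v\in V_0$ throughout $\cR$. We show that $\cR$ is compact and that a minimizer of $\sum r_i$ on $\cR$ is a solution. First let $r$ be the limit of a sequence in $\cR$.

\paragraph{The limit is positive on $I$.} Otherwise some connected component $A$ of $\{i:r_i=0\}$ meets $I$. Following Thurston, we compute the limit of the angles at the nodes of $A$.

If a triangle has at least two nodes in $A$, the side between them tends to $0$. So does its area, and so does the angle at its third node if that node is outside $A$. The triangle thus contributes $\pi$ in the limit. If $v$ is the only node of $vfg$ in $A$, then $\varphi_v\to\pi-\theta_{fg}$. If $f$ is the only one, then $\cot\alpha_{fv}=k_v\sinh r_f\to0$, and $\varphi_f\to\pi/2$ by \eqref{E:cos}. In both cases the limit is the weight of the opposite side. With \eqref{E:euler},
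\begin{equation}\label{E:limit}
\sum_{i\in A}\Theta_i\ \longrightarrow\ \pi n(A)+L(A)=2\pi|A|+L(A)-2\pi\chi(A).
\end{equation}
Eventually $\Theta_i\le2\pi$ on $A$, so $L(A)\le2\pi\chi(A)$. By condition 2, $A=\hat V$. In the hyperbolic case this contradicts $\chi(S)<0$. In the Euclidean case it contradicts the requirement that $r_i=\rho_i$ for some $i\in I$.

\paragraph{The limit is convex.} We have $\alpha+\alpha'\le\pi$ at every corner, so $\alpha+\alpha'\le\varphi+\varphi'$ by \eqref{E:corner}. Summing over the corners of a face $f$ gives
\[
2\sum_{g\sim f}\alpha_{fg}\le\Theta_f .
\]
The sum has at least three terms, all positive. So if $\Theta_f\le2\pi$, any two of them add up to less than $\pi$. If $\Theta_f>2\pi$, then $r_f=\rho_f$. In that case $\alpha_{fg}(r)\le\alpha_{fg}(\rho)$ for all $g\sim f$, and the convexity of $\rho$ gives $\alpha+\alpha'<\pi$ at every corner of $f$. The remaining conditions pass to the limit, so $\cR$ is compact.

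\paragraph{A minimizer is a solution.} Let $r$ minimize $\sum r_i$ on $\cR$, and suppose that $\Theta_j<2\pi$ for some $j\in I$. Decrease $r_j$ slightly. Convexity and the inequality $\Theta_j<2\pi$ persist, and by Lemma \ref{L:mono} no other angle sum increases. In the hyperbolic case we stay in $\cR$, contrary to minimality. Hence $r$ is a solution.

In the Euclidean case, \eqref{E:euler} gives
\begin{equation}\label{E:total}
\sum_i(\Theta_i-2\pi)=0 .
\end{equation}
So $\Theta_j<2\pi$ forces $\Theta_i>2\pi$ for another node $i\in I$, and there $r_i=\rho_i$. Again we stay in $\cR$, contrary to minimality. Thus all $\Theta_j\ge2\pi$, and equality holds by \eqref{E:total}. This proves Theorem \ref{T:real}. \qed

\section{Proof of Theorem \ref{T:neg}}\label{S:neg}

By the Gauss--Bonnet formula, $S$ has genus at least two. Apply Lemma \ref{L:dict} to the given Delaunay pattern. Its radius function is convex, $\Theta_f=2\pi$, and $\Theta_v=L(\{v\})$ is the cone angle at $v$. This gives condition 1 of Theorem \ref{T:real}, and condition 2 for single vertices.

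Any other admissible set $A$ contains a face. We have $2\pi|A|\le\sum_{i\in A}\Theta_i$, so by \eqref{E:euler} it suffices to prove
\[
\sum_{i\in A}\Theta_i<\pi n(A)+L(A).
\]
Group the triangles by their vertex $v$.

If $v\in A$, a triangle with one or three nodes in $A$ contributes no more to the left side than to the right. A triangle with two nodes in $A$ contributes strictly less. If $v\notin A$, a triangle contributes $\pi/2$ to the right side for each of its nodes in $A$. So a corner $vf$ with $f\in A$ contributes $\pi$ to the right side and $\varphi+\varphi'<\pi$ to the left.

Since $A\ne\hat V$, some face in $A$ has a neighbor outside $A$, and a strict case occurs. Theorem \ref{T:real} now applies. \qed

\section{An inequality for Delaunay patterns on the sphere}\label{S:ineq}

The only property of the pattern on $\CC$ needed for Theorem \ref{T:cover} is the following inequality. It is the easy half of Rivin's theorem \cite{Riv96}. We prove it by an angle count of the kind used in \cite{Riv94,BSp}.

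\begin{lem}\label{L:cycle}
Every simple cycle in the dual graph of $\cC_{\CC}$ has weight at least $2\pi$. Equality holds exactly for the links of vertices.
\end{lem}

\begin{proof}
Send a vertex $u$ to $\infty$. The faces not containing $u$ become inscribed polygons that tile a convex polygon. Its exterior angles are the weights on the link of $u$, so every link has weight $2\pi$. For a bounded face $f$, the angle $\alpha_{fg}>0$ is half the arc of $c_f$ cut off by the edge shared with $g$. Thus $\sum_g\alpha_{fg}=\pi$ and $\theta_{fg}=\alpha_{fg}+\alpha_{gf}$, where $\alpha_{gf}=0$ if $g$ is unbounded.

Let $\delta$ be a simple cycle of weight $w$, and let $D$ be one of the two open discs it bounds. Let $V_D,E_D,F_D$ be the sets of closed cells of $\cC_{\CC}$ contained in $D$. Their open dual cells partition $D$, so $|V_D|-|E_D|+|F_D|=1$. Adding up the links of the vertices in $D$ gives $2\pi|V_D|=w+2\sum_{e\in E_D}(\pi-\theta_e)$, that is,
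\[
w=2\pi+2\Bigl(\,\sum_{e\in E_D}\theta_e-\pi|F_D|\Bigr).
\]
If one of the two discs contains no face, take it as $D$. Then $w\ge2\pi$. Equality forces $E_D=\varnothing$ and $|V_D|=1$, so that $\delta$ is a link.

Otherwise choose adjacent faces $f\in F_D$ and $g\notin F_D$. A face in the other disc differs from $g$, so it has a vertex $u\notin g$. Send $u$ to $\infty$. Then $g$ and all faces in $F_D$ are bounded, so $\sum_{e\in E_D}\theta_e\ge\pi|F_D|+\alpha_{gf}$ and $w>2\pi$.
\end{proof}

\section{Proof of Theorem \ref{T:cover}}\label{S:cover}

The link of $v$ covers the link of $p(v)$ with degree $N_v$. Hence $L(\{v\})=2\pi N_v$, and condition 1 of Theorem \ref{T:real} holds. Condition 2 will follow from a description of the short closed walks, which is valid in every genus.

\subsection{Closed walks of small weight}

\begin{lem}\label{L:walk}
A closed walk $\gamma$ in $\cT$ of weight at most $2\pi$ is null-homotopic in the subcomplex spanned by its nodes, or is the link of a vertex of $V_0$.
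\end{lem}

\begin{proof}
As long as possible, cancel a backtrack or replace two sides of a triangle by the third. Each move is a homotopy in the spanned subcomplex, and it strictly lowers both the weight and the number of steps. It suffices to show that a nonconstant walk $\gamma$ of weight at most $2\pi$ admitting no move is the link of a vertex of $V_0$. Its weight is then $2\pi$, so no move was made.

The map $p$ is a covering of dual graphs, so it preserves the absence of backtracking. A walk without backtracking that repeats a node contains a simple cycle. Each visit of $\gamma$ to $V$ costs $\pi$, so there are at most two visits.

\emph{No visit.} The projection $p(\gamma)$ contains a simple cycle. By Lemma \ref{L:cycle} this cycle is all of $p(\gamma)$ and is a link. Its lift $\gamma$ is closed, so $\gamma$ is the link of a vertex with $N_v=1$.

\emph{One visit.} Write $\gamma=(v,f_0,\dots,f_s,v)$ with $s\ge1$. The projection of $(f_0,\dots,f_s)$ has weight at most $\pi$, so it is a simple path by Lemma \ref{L:cycle}. Its ends lie on the link of $p(v)$. Its first edge is not in that link, because $vf_0f_1$ is not a triangle and $p$ is injective on $f_0$. Follow the path to its first return to the link, and close it with the lighter arc of the link. The result is a simple cycle of weight at most $\pi+\pi$. By Lemma \ref{L:cycle} it is the link of another vertex, and the arc has weight exactly $\pi$. This is impossible, since two links share at most one edge and every edge weighs less than $\pi$.

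\emph{Two visits.} Then $\gamma=(v,f,u,g,v)$ with $u\ne v$ and $f\ne g$. By strong regularity $f$ and $g$ share the edge $uv$. So $ufg$ is a triangle and a move is possible, a contradiction.
\end{proof}

\subsection{Verification of condition 2}\label{S:verify}

Suppose that $A$ is admissible and $L(A)\le2\pi\chi(A)$. Let $B$ be the subcomplex spanned by $\hat V\setminus A$. The open surface $\Omega=S\setminus B$ deformation retracts to the subcomplex spanned by $A$. It is connected and noncompact, so $\chi(A)\le1$.

If $L(A)=0$, every triangle with an edge in $B$ lies in $B$. As $B\ne S$, it follows that $B$ has no edges. Then $\Omega$ is $S$ with finitely many punctures, and $\chi(A)<0$, a contradiction.

Hence $L(A)>0$, so $\chi(A)=1$ and $\Omega$ is an open disc. Thus $S$ is obtained from $B$ by attaching a $2$-cell along a closed walk $\gamma$. This walk traverses the side $jl$ once for each triangle $ijl$ with only $i$ in $A$, so its weight is $L(A)\le2\pi$.

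If $\gamma$ were null-homotopic in $B$, then $S$ would be homotopy equivalent to $B\vee S^2$, whereas $\pi_2(S)=0$. By Lemma \ref{L:walk}, $\gamma$ is the link of some $v\in V_0$, and $\Omega$ is one of its two sides. The side containing $v$ is excluded because $A\ne\{v\}$. The other side has positive genus and is not a disc.

This contradiction proves condition 2, and Theorem \ref{T:real} gives Theorem \ref{T:cover}. \qed

\section{Proof of Theorem \ref{T:sphere}}\label{S:sphere}

We send an unramified vertex to infinity and use the Euclidean argument of Section \ref{S:real}.

\subsection{A vertex at infinity}

The Riemann--Hurwitz formula gives $\sum_v(N_v-1)=2N-2$, while $\sum_vN_v=N|V_{\CC}|\ge4N$. So not all $N_v$ are at least $2$, and we can fix $o\in V_0$. In any realization $c_o$ is a point. Otherwise the face circles at $o$ would cut from its disc a hyperbolic polygon with exterior angle sum $L(\{o\})=2\pi$, and hence with zero area. We place $c_o$ at $\infty$.

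Let $P$ be the set of faces at $o$, and put $X=\hat V\setminus(P\cup\{o\})$. By strong regularity, the faces in $P$ form a closed disc, and so the other faces form a closed disc $Q$. A boundary vertex $v$ of $Q$ lies on two faces of $P$ if $vo$ is an edge, and on one otherwise.

Radius functions are now defined on $X$, and we put $k_g=0$ for $g\in P$, so that $c_g$ is a line. Convexity is required at the faces in $X$. Two new kinds of triangle meet $X$.
\begin{itemize}
\item If $f\notin P$ and $g\in P$, then $vfg$ is a half-strip. Here $\alpha_{fg}=\theta_{fg}$, in agreement with \eqref{E:alpha}. The angle $\varphi_f$ is given by \eqref{E:cos}, and $\varphi_v=\pi-\varphi_f$.
\item If $f,g\in P$ and $v\ne o$, then $f$ and $g$ share the edge $vo$, and we put $\varphi_v=\pi-\theta_{fg}$.
\end{itemize}

The proof of Lemma \ref{L:dict} applies to the faces of $Q$. At a boundary vertex $v$, each of the two half-strips extends beyond $Q$ by a right angle. So $\Theta_v=2\pi$ says that the angle of $Q$ at $v$ is the value of $\theta$ on $vo$ if $vo$ is an edge, and is $\pi$ otherwise. A flat disc with such a boundary is isometric to a convex polygon, with one side for each face in $P$. The outer half-planes along consecutive sides meet at the prescribed angles.

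Realizations up to M\"obius transformations therefore correspond to convex radius functions with $\Theta_i=2\pi$ on $X$, up to scaling.

\subsection{Solving for the radii}

Replace $\hat V$ by $X$ and $I$ by $I\cap X$, which is connected because $Q$ is a disc. The Euclidean arguments of Sections \ref{S:uniq} and \ref{S:exist} then need only the following four facts.

\paragraph{The identity \eqref{E:total}.} We have $\sum_{i\in X}\Theta_i=\pi n(X)+L(X)$. Here $L(X)=L(\{o\})=2\pi$, and $\chi(X)=1$ because the complement of the closed star of $o$ in $\cT$ is a disc. By \eqref{E:euler} the sum is $2\pi|X|$.

\paragraph{Lemma \ref{L:mono} and the limit \eqref{E:limit}.} In a half-strip, both formulas \eqref{E:der} follow from \eqref{E:cos}, since $\varphi_v=\pi-\varphi_f$ and $\partial\sigma/\partial r_f=-\sin\sigma/\ell_{vf}$. Equation \eqref{E:diag} is the derivative of \eqref{E:total}. The two angles of a half-strip add up to $\pi$. If only $r_v$ tends to $0$, then $\varphi_v\to\pi-\theta_{fg}$. If only $r_f$ does, then $\varphi_f\to\pi/2$. A triangle of the second kind always contributes the weight of $fg$. These are the values used in \eqref{E:limit}.

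\paragraph{A convex function $\rho$.} Put $\rho=0$ on $V_0$ and $\rho=1$ on $V_1$. Draw the Delaunay pattern on $\CC$ with $p(o)=\infty$. For a face $f\in X$, let $\rho_f$ be the radius of $c_{p(f)}$ if that is finite, and a large constant $M$ otherwise.

At a face of the first kind, the inequalities $\alpha+\alpha'<\pi$ hold in the Delaunay pattern and persist for large $M$. A face $f$ of the second kind has no neighbor $g\in P$. Otherwise the common edge of $p(f)$ and $p(g)$ would contain $\infty$, so its lift to $g$ would contain $o$, and $f$ would lie in $P$. Hence $\rho_g\le M=\rho_f$ for all faces $g\sim f$, and $\alpha_{fg}\le\theta_{fg}/2<\pi/2$.

\paragraph{Condition 2 for admissible $A\subsetneq X$.} Suppose that $L(A)\le2\pi\chi(A)$, and define $B$ and $\Omega$ as in Section \ref{S:verify}. Now $B$ contains the closed star of $o$, so it has edges and $L(A)>0$. Thus $\Omega$ is a disc, attached along a walk $\gamma$ of weight at most $2\pi$ that avoids $o$. Since $\pi_2(S\setminus\{o\})=0$, this walk is not null-homotopic in $B\setminus\{o\}$. By Lemma \ref{L:walk} it is the link of some $v\in V_0$. As $A\ne\{v\}$, the complex $B$ is the closed star of $v$. It contains $o$, so $v=o$ and $A=X$, a contradiction.

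\medskip
Sections \ref{S:uniq} and \ref{S:exist} now give a solution that is unique up to scaling. This proves Theorem \ref{T:sphere}. \qed

\end{document}
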